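\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\G}{\Gamma}
\newcommand{\NL}{\mathcal{L}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Graphs with three normalized Laplacian eigenvalues:\\ a proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Van Dam and Omidi characterized the connected graphs with three
distinct normalized Laplacian eigenvalues by weighted counts of common
neighbors. We obtain both directions of their theorem from one double count.
The only result we quote is that a real symmetric matrix is diagonalizable.
\end{abstract}

\section{Introduction}

A connected regular graph has three adjacency eigenvalues exactly when it is
strongly regular; see Brouwer and Haemers \cite[Ch.~9]{BH}. Van Dam and Haemers
\cite{vDH} found a counterpart for the Laplacian matrix that does not require
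regularity. Van Dam and Omidi \cite[Thm.~1]{vDO} did the same for the normalized
Laplacian $\NL$, the subject of Chung's monograph \cite{Ch}.

The proofs of this last result that we know of all reconstruct the matrix
$(\NL-\theta_1I)(\NL-\theta_2I)$ from the spectrum $0,\theta_1,\theta_2$. Van Dam
and Omidi observe that it is symmetric of rank one, and recover it from its
non-zero eigenvalue and the corresponding eigenvector. Cavers \cite{Ca} has a
version for any number of eigenvalues, which we know through Huang and Huang
\cite[Lemma~2.3]{HH}, who indicate a proof by spectral decomposition. Li and Wang
\cite[\S 3]{LW} use the minimal polynomial and the Perron--Frobenius theorem, and
Li, Wang, and Huang \cite{LWH} treat Hermitian matrices by similar methods.

In this note, we show that no reconstruction is needed. We take the combinatorial
conditions as they stand and sum them against an eigenvector. This turns them into
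a quadratic equation for the eigenvalue, and because the eigenvectors span, the
step is an equivalence.

The ingredients are classical. The eigenvectors we use are Chung's harmonic
eigenfunctions \cite[Ch.~1]{Ch}. Identities such as (\ref{all}) below go back to
Hoffman \cite{Ho}, and applying one to an eigenvector is the textbook way to find
the eigenvalues of a strongly regular graph \cite[Ch.~9]{BH}. Our point is that
this computation alone proves the characterization.

\section{Basics}

Let $\G$ be a connected simple graph with $n\geq2$ vertices and $e$ edges. We write
$u\sim v$ for adjacency, $d_u$ for the valency of $u$, $A=[a_{uv}]$ for the
adjacency matrix, and $D=[d_{uv}]$ for the diagonal matrix with $d_{uu}=d_u$. The
{\sl $\NL$-eigenvalues} of $\G$ are the eigenvalues of
$\NL=I-D^{-\frac12}AD^{-\frac12}$.

The matrix $I-D^{-1}A=D^{-\frac12}\NL D^{\frac12}$ is similar to the real symmetric
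matrix $\NL$. So it has the same eigenvalues, and its eigenvectors span
$\mathbb{R}^n$. By an {\sl eigenvector} for $\theta$ we always mean one of these,
that is, a non-zero real vector $x$ such that
\begin{equation}\label{eig}
\sum_{v\sim u}x_v=(1-\theta)d_ux_u\quad\text{for all vertices }u.
\end{equation}
For instance, the all-ones vector is an eigenvector for $0$. We include the proof
of the following standard facts.

\begin{lem}\label{basic}
Let $x$ be an eigenvector for $\theta$. If $\theta\neq0$, then $\sum_vd_vx_v=0$. If
$\theta=0$, then $x$ is constant.
\end{lem}

\begin{proof}
Summing (\ref{eig}) over $u$ gives $\theta\sum_vd_vx_v=0$. If $\theta=0$, then each
$x_u$ is the average of $x$ over the neighbors of $u$. So the maximum of $x$ spreads
from a vertex to its neighbors, and hence to all of $\G$.
\end{proof}

\section{Three distinct eigenvalues}

We now state and prove the characterization. For vertices $u$ and $v$, possibly
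equal, put
$$c_{uv}=\sum_{w\sim u,\;w\sim v}\frac1{d_w}.$$
In the notation of \cite{vDO}, this is the normalized valency $\hat d_u$ if $u=v$.
For $u\neq v$ it is the normalized number of common neighbors, written
$\hat\lambda_{uv}$ if $u\sim v$ and $\hat\mu_{uv}$ otherwise.

\begin{thm}[cf.\ {\cite[Thm.~1]{vDO}}]\label{main}
Let $\G$ be a connected graph with $e\geq1$ edges, let $\theta_1,\theta_2$ be real
numbers, and put $t=\frac{\theta_1\theta_2}{2e}$. Every non-zero $\NL$-eigenvalue of
$\G$ lies in $\{\theta_1,\theta_2\}$ if and only if
\begin{itemize}
\item[{\rm (i)}] $\hat d_u=td_u^2-(\theta_1-1)(\theta_2-1)d_u$ for every vertex $u$,
\item[{\rm (ii)}] $\hat\lambda_{uv}=td_ud_v+2-\theta_1-\theta_2$ whenever $u\sim v$,
\item[{\rm (iii)}] $\hat\mu_{uv}=td_ud_v$ whenever $u\neq v$ and $u\not\sim v$.
\end{itemize}
Moreover, $\G$ has exactly three distinct $\NL$-eigenvalues $0,\theta_1,\theta_2$ if
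and only if {\rm (i)--(iii)} hold and $\G$ is not complete.
\end{thm}

\begin{proof}
Conditions (i)--(iii) are the three cases of
\begin{equation}\label{all}
c_{uv}+(\theta_1+\theta_2-2)a_{uv}+(\theta_1-1)(\theta_2-1)d_{uv}=td_ud_v
\quad\text{for all }u,v.
\end{equation}
Let $x$ be an eigenvector for $\theta$. Counting the walks $u\sim w\sim v$ from a
fixed $u$ with weight $x_v/d_w$, and using (\ref{eig}) twice, we get
$$\sum_vc_{uv}x_v=\sum_{w\sim u}\frac1{d_w}\sum_{v\sim w}x_v
=(1-\theta)\sum_{w\sim u}x_w=(1-\theta)^2d_ux_u.$$
So multiplying (\ref{all}) by $x_v/d_u$ and summing over $v$ turns it into
\begin{equation}\label{test}
(\theta_1-\theta)(\theta_2-\theta)x_u=t\sum_vd_vx_v\quad\text{for all }u.
\end{equation}
As the eigenvectors span $\mathbb{R}^n$, (\ref{all}) holds if and only if
(\ref{test}) holds for every eigenvector. Now apply Lemma~\ref{basic}. If
$\theta=0$, then (\ref{test}) reads $\theta_1\theta_2=2et$, which is the definition
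of $t$. If $\theta\neq0$, then its right-hand side vanishes, and it says that
$\theta\in\{\theta_1,\theta_2\}$. This proves the first statement.

For the second, it now suffices to show that $\G$ has fewer than two distinct
non-zero $\NL$-eigenvalues exactly when it is complete. If all non-zero eigenvalues
equal $\theta$, apply the first statement to the pair $\theta,0$. Then $t=0$, so by
(iii) no two vertices are at distance two, and $\G$ is complete. Conversely, a
complete graph has $\NL=\frac1{n-1}(nI-J)$, where $J$ is the all-ones matrix, so its
only non-zero eigenvalue is $\frac n{n-1}$.
\end{proof}

Complete graphs are discussed just before the theorem in \cite{vDO}, but are not
excluded in its statement. They must be excluded if ``three'' is to mean ``exactly
three'': by Theorem~\ref{main}, $K_n$ satisfies (i)--(iii) with
$\theta_1=\frac n{n-1}$ and any $\theta_2$. The theorem also shows that they are the
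only exceptions. In particular, we need not assume that $\theta_1$ and $\theta_2$
are distinct, that they are non-zero, or (as in \cite[\S 4]{LWH}) that they are
eigenvalues.

\section{Concluding remarks}

Up to a diagonal scaling, (\ref{all}) is the matrix equation of \cite{vDO}. The
proof printed there is itself only a few lines long, with the simplicity of the
eigenvalue $0$ quoted and the computations left to the reader. The simplification is
therefore modest, and it lies in the number of steps rather than in printed length.

Written out, the earlier proofs have to show that
$(\NL-\theta_1I)(\NL-\theta_2I)$ has rank one, write it as an outer product,
identify and normalize the factors, expand the product to read off its entries, and
then return from the matrix equation to the spectrum for the converse. Of these
steps only the expansion remains here, as the double count, and it serves both
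directions. Ranks, spectral projections, minimal polynomials, and the
Perron--Frobenius theorem are not used, and the one spectral consequence of
connectivity that we need is proved in Lemma~\ref{basic}.

\end{document}
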